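# Fully popular matchings with capacities and side constraints in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavitha gave a linear-time algorithm that finds a largest fully popular matching in a one-to-one instance, if one exists. We obtain the same running time with arbitrary job capacities, lower quotas, and any number of forced and forbidden edges. The method also finds ordinary popular matchings under such constraints, in linear time per stable matching of the instance. We then show that several further extensions are NP-hard: minimum size, ties on either side, and giving every agent a fixed weight $c$ with $1<c<3$.

## 1. Introduction

### The model

Let $G=(A\cup B,E)$ be a bipartite graph of *agents* $A$ and *jobs* $B$, with $n$ vertices and $m$ edges. Every vertex ranks its neighbours strictly, and job $b$ has capacity $q(b)\ge1$. The *options* of an agent are its neighbours and $\varnothing$ (being unmatched), which it ranks last. A *matching* $M$ gives each agent $a$ an option $M(a)$, so that the set $M(b)$ of agents at $b$ has size at most $q(b)$.

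Job $b$ has $q(b)$ *seats*, and the agents of $M(b)$ occupy distinct seats. A seat ranks agents as its job does, and prefers any agent to being empty. A *challenger* to $M$ is a matching together with a seating in which agents who keep their job keep their seat. Agents and seats vote, and the challenger's *margin* is the number of votes for it minus the number for $M$.

* $M$ is *popular* if no challenger has positive margin.
* $M$ is *$A$-popular* if this holds when only agents vote. *$B$-popular* is defined likewise, with only seats voting.
* $M$ is *fully popular* if it is popular and $A$-popular.

For $q\equiv1$ these are the usual definitions. We also use two variants.

* $M$ is *$c$-popular* if no challenger wins when each agent's vote has weight $c$ and each seat's vote has weight 1. Fully popular thus means $c$-popular for all $c\ge1$.
* Brandl and Kavitha [2] admit only challengers in which no job has both a newly emptied seat and a newly filled seat. We call the resulting notion *BK-popular*. Popular matchings are BK-popular, and the two notions agree for $q\equiv1$.

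*Constraints* consist of a set $D(a)$ of allowed options for each agent and a lower quota for each job. They can express forced edges, forbidden edges, and vertices that must be matched or unmatched. A matching satisfying them is *feasible*. Challengers need not be feasible.

### Previous results

The best previous result on fully popular matchings that I know of is Kavitha's theorem [8]. For $q\equiv1$ and no constraints, it decides existence and finds a largest fully popular matching in $O(n+m)$ time.

The two requirements have also been studied separately. $A$-popular matchings can be found efficiently with ties [1], capacities [10], or agent weights [11]. Largest BK-popular matchings can be found efficiently [2, 12]. However, deciding whether a popular matching contains two given edges is NP-hard, even for $q\equiv1$ [4].

Kavitha also proposed the $c$-popular matching problem. Heeger and Cseh [6] solved it in polynomial time for $c>3$ and proved it NP-hard for $1<c\le2$.

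### New results

Say that $M$ *covers* $M'$ if every agent matched in $M'$ is matched in $M$, and $|M(b)|\ge|M'(b)|$ for every job $b$.

**Theorem 1.** *For arbitrary capacities and constraints, one can decide in $O(n+m)$ time whether a feasible fully popular matching exists. If so, the algorithm returns one that covers all others, and hence has maximum size.*

*For $q\equiv1$, this remains true if agents have arbitrary positive weights, given in sorted order, in the agents-only election. It also remains true if $B$-popularity is required in addition.*

Kavitha's theorem is the case of unit capacities, unit weights and no constraints. Branching on forced options also lists all fully popular matchings with polynomial delay.

**Theorem 2.** *Given the $\kappa$ stable matchings of an instance, one can find a largest feasible popular matching, or decide that none exists, in $O(\kappa(n+m))$ time.*

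Stable matchings can be listed with polynomial delay [5]. So the NP-hard forced-edge problem of [4] is polynomial on instances with polynomially many stable matchings, even if they have exponentially many popular matchings.

**Theorem 3.** *The following problems are NP-hard, even without constraints. Unless stated otherwise, $q\equiv1$ and preferences are strict.*

* *(a) Finding a fully popular matching of minimum size.*
* *(b) Deciding whether a fully popular matching exists, when agents' lists may contain ties of length two.*
* *(c) The same, when instead jobs' lists may contain ties of length two.*
* *(d) For any fixed rational $c\in(1,3)$, deciding whether a $c$-popular matching exists. The same holds for a matching that is both $c$-popular and $A$-popular.*
* *(e) Deciding whether some matching is both BK-popular and $A$-popular, when capacities are at most 2.*

Part (e) shows that the choice of voting rule in Theorem 1 matters. Part (d), together with [6], settles the $c$-popular matching problem for every rational $c\ge1$ except $c=3$, which we leave open.

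## 2. Witnesses

We use the dual certificates of [9, 8, 6], adapted to seats. This section allows ties and any agent weight $c\ge1$.

Fix $M$. A *move* $a\to p$ takes agent $a$ to a seat $p$ of a neighbouring job $b\ne M(a)$. With votes in $\{-1,0,1\}$, its weight is

$$\mathrm{wt}(a,p)=c\cdot(\text{vote of }a\text{ for }b\text{ against }M(a))+(\text{vote of }p\text{ for }a\text{ against its state in }M).$$

Consider *levels* $\ell:A\to[-1,c]$ that are zero on unmatched agents. An occupied seat has the level of its occupant, and a free seat has level 0. The *slack* of a move is $\ell(p)-\ell(a)-\mathrm{wt}(a,p)$. We call $\ell$ a *witness* if all slacks are nonnegative.

The seats and the agents have the same total level. Regrouping this equality according to a challenger $N$ gives

$$-\mathrm{margin}(N)=\sum_{\text{moves of }N}\mathrm{slack}\;+\sum_{a\text{ newly unmatched}}(c-\ell(a))\;+\sum_{p\text{ newly empty}}(1+\ell(p)).\tag{1}$$

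For $c=1$ and strict preferences, call a witness *ordered* if it is integral and, within each job, seat levels weakly increase as the occupant gets worse. Free seats count as worst.

**Lemma 4.** *$M$ is $c$-popular if and only if it has a witness. For $c=1$ and strict preferences, every popular matching has an ordered witness.*

*Proof.* Sufficiency follows from (1).

For necessity, form a digraph on the matched agents and a root $\rho$, which represents all unmatched agents and free seats. Each move gives an arc of the same weight from the mover to the seat's occupant. For each matched $a$, add an arc $\rho\to a$ of weight $-1$ (its seat is left empty) and an arc $a\to\rho$ of weight $-c$ (it becomes unmatched).

Every simple cycle, loops included, describes a challenger whose margin is the cycle's weight. So no cycle has positive weight, and the maximum path weights from $\rho$ form a witness $\ell$. It is integral if $c=1$.

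Every seat satisfies
$$\ell(p)\ge\max\Big\{-1,\ \max_{a\to p}\big(\ell(a)+\mathrm{wt}(a,p)\big)\Big\},$$
with equality if it is occupied. All seats of a job have the same movers, and $\mathrm{wt}(a,p)$ weakly increases as the occupant gets worse. Hence $\ell$ is ordered. ∎

## 3. The pivot algorithm

In Sections 3 and 4, preferences are strict and $c=1$.

A *pivot* $\pi$ assigns an option to each agent. It need not respect capacities. A pair $(M,\ell)$ is *centred at $\pi$* if, for every agent $a$,

$$M(a)\succ_a\pi(a)\ \Rightarrow\ \ell(a)=1,\qquad M(a)\prec_a\pi(a)\ \Rightarrow\ \ell(a)=-1.$$

**Theorem 5.** *Given a pivot $\pi$, one can decide in $O(n+m)$ time whether some feasible matching has an ordered witness centred at $\pi$. If so, one can find such a matching that covers all others.*

It suffices to prove this without lower quotas. If the covering matching violates a lower quota, then so do all the others.

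We use the two-level copies of [7, 3]. Working with two roundings, and detecting agents whose level must be zero, are ideas from [8]. The new ingredient is the pivot. It replaces the popular-edge computation and the analysis of connected components in [8] by a rule that concerns a single agent.

### 3.1 Profiles

A *copy* is a triple $(a,b,\sigma)$, where $b$ is an option of $a$ and $\sigma\in\{-,+\}$. Signs are ordered by $-<+$. We use two orders on copies.

* The copies of agent $a$ are ordered by $<$. All minus copies come first, and within each sign the options run from best to worst. The largest copy is $(a,\varnothing,+)$.
* Among the copies at job $b$, plus copies *beat* minus copies. Within a sign, the copy of the agent that $b$ prefers beats the other.

A *profile* $x$ selects one copy $x(a)$ for each agent. It *holds* the selected copies, and it *passes* each copy of $a$ that is smaller than $x(a)$.

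* A profile is *fair* if, at each job $b$, it holds at most $q(b)$ copies and every held copy beats every passed copy.
* A profile is *saturated* if, at each job $b$, every passed copy is beaten by at least $q(b)$ held copies.

Given a matching $M$ and $\ell:A\to\{-1,0,1\}$, define an *upper profile* $x$ and a *lower profile* $y$. Both give $a$ the option $M(a)$. The sign of $x(a)$ is plus when $\ell(a)\ge0$, and the sign of $y(a)$ is plus when $\ell(a)=1$. Any two profiles $y\le x$ with the options of $M$ arise in this way. Being centred at $\pi$ is equivalent to

$$(a,\pi(a),-)\le y(a)\le x(a)\le(a,\pi(a),+)\quad\text{for all }a.\tag{2}$$

**Lemma 6.** *$\ell$ is an ordered witness of $M$ if and only if $x$ is fair, $y$ is saturated, no $x(a)$ equals $(a,\varnothing,-)$, and no $y(a)$ equals $(a,\varnothing,+)$.*

*Proof.* The last two conditions say that unmatched agents have level 0. Since $M$ respects capacities, $y$ is saturated exactly when it is fair and passes no copy at a job with a free seat.

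Suppose $b$ has a free seat $p$, and let $a$ be a neighbour of $b$. Then $y$ passes no copy of $a$ at $b$ exactly when $\ell(a)\le0$ and $M(a)\succeq_a b$. For $a\notin M(b)$, this is the slack condition for $a\to p$. For $a\in M(b)$, it is the ordering condition between $a$'s seat and $p$.

It remains to examine fairness. A held copy always beats a passed copy of the same agent at the same job. So let $a'\in M(b)$, and let $a\ne a'$ be a neighbour of $b$. Suppose a profile gives $a$ the sign $\sigma$ and $a'$ the sign $\tau$. The copy of $a'$ beats all passed copies of $a$ at $b$ exactly under these conditions:

| | $a\succ_b a'$ | $a'\succ_b a$ |
|---|---|---|
| $b\succ_a M(a)$ | $\sigma<\tau$ | $\sigma\le\tau$ |
| $b\preceq_a M(a)$ | $\sigma\le\tau$ | always |

Imposing these on both $x$ and $y$ says that $\ell(a')-\ell(a)$ is at least $2,0,0,-2$, reading row by row. For $a\notin M(b)$, this is the slack condition for the move to the seat of $a'$. For $a\in M(b)$, it is the ordering condition. ∎

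### 3.2 The algorithm

Call $(x^*,y^*)$ a *solution* if these are the upper and lower profiles of an ordered witness centred at $\pi$, for a matching that uses allowed options.

We maintain sets $X$ and $Y$ of candidate copies for $x^*$ and $y^*$. Initially both consist of the copies that have an allowed option and lie in the interval (2). We then remove all copies $(a,\varnothing,-)$ from $X$ and all copies $(a,\varnothing,+)$ from $Y$.

At any time, $x(a)$ denotes the **smallest** copy of $a$ in $X$, and $y(a)$ denotes its **largest** copy in $Y$. If an agent has no copy left in one of the two sets, report that there is no solution. Apply the following rules while any of them deletes something.

* **R1.** If $x$ passes a copy $e$ at a job, delete from $X$ all copies that $e$ beats.
* **R2.** If $x$ holds more than $q(b)$ copies at $b$, delete from $X$ its worst copy at $b$.
* **R3.** If a copy $e$ of $a$ at job $b$ is beaten by fewer than $q(b)$ copies in $Y$, delete from $Y$ all copies of $a$ larger than $e$.
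* **R4.** If $y(a)<x(a)$, delete from $X$ all copies of $a$ except $(a,\pi(a),+)$, and delete from $Y$ all copies of $a$ except $(a,\pi(a),-)$.

In R1 and R3, $e$ ranges over all copies at jobs, including those outside $X\cup Y$. On termination, output the assignment $M$ given by the options of $x$.

### 3.3 Proof of Theorem 5

**Step 1: no solution is lost.** We show that every solution keeps $x^*(a)\in X$ and $y^*(a)\in Y$ for all $a$. This implies $x\le x^*$ and $y^*\le y$. It holds initially by (2) and Lemma 6, and each rule preserves it.

* R1: $x^*$ also passes $e$. Being fair, it holds no copy that $e$ beats.
* R2: Suppose $x^*$ holds the deleted copy. Any other copy $x(a')$ at $b$ beats it, so $x^*$ does not pass $x(a')$. Hence $x^*(a')=x(a')$. Thus $x^*$ holds every copy that $x$ holds at $b$, which exceeds the capacity.
* R3: $y^*$ is saturated and holds only copies in $Y$, so it cannot pass $e$.
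* R4: We have $y^*(a)<x^*(a)$, so $a$ has level 0. By centredness its option is $\pi(a)$.

A report of failure is therefore correct. Assume from now on that the algorithm terminates without failure.

**Step 2: $x$ is fair and $y$ is saturated.** Fairness follows from R1 and R2. In particular, $M$ is a matching.

Suppose $y$ passes a copy $e$ at $b$. By R3, at least $q(b)$ copies in $Y$ beat $e$. Each of the best $q(b)$ of these is beaten by fewer than $q(b)$ copies in $Y$. By R3 again, each is its agent's largest copy in $Y$, so $y$ holds it.

**Step 3: the pointwise minimum $z=\min(x,y)$ is saturated.** Partition the agents into

$$W=\{a:x(a)<y(a)\},\qquad Q=\{a:x(a)=y(a)\},\qquad Z=\{a:x(a)>y(a)\}.$$

By R4, $x$ and $y$ give the same option to each agent of $Z$. Hence $z$ has the same options as $x$.

For $a\in W$, the copy $x(a)$ is at a job. Indeed, $(a,\varnothing,-)\notin X$, and $(a,\varnothing,+)$ is the largest copy of $a$. Let $B_W$ be the set of jobs at which $x$ holds an agent of $W$.

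Take $b\in B_W$ and $a\in W$ with $x(a)$ at $b$. Since $y$ passes $x(a)$, it holds at least $q(b)$ copies that beat $x(a)$. By fairness $x$ passes none of these copies, so their agents lie in $W\cup Q$.

Write $x_b(S)$ and $y_b(S)$ for the numbers of agents of a set $S$ that $x$ and $y$ hold at $b$. We have shown that

$$y_b(W)+y_b(Q)\ \ge\ q(b)\ \ge\ x_b(W)+x_b(Q)+x_b(Z)\qquad(b\in B_W).$$

Now $y_b(Q)=x_b(Q)$, and
$$\sum_{b\in B_W}y_b(W)\le|W|=\sum_{b\in B_W}x_b(W).$$
Summing over $B_W$ therefore forces equality throughout, with $x_b(Z)=0$. It follows that:

* (i) $x$ fills every job in $B_W$, and holds no agent of $Z$ there;
* (ii) $y$ places every agent of $W$ at a job in $B_W$.

At a job $b\in B_W$, (i) shows that $z$ holds the same $q(b)$ copies as $x$. Every copy passed by $z$ is passed by $x$, so all these held copies beat it.

At a job outside $B_W$, (ii) shows that $z$ holds the same copies as $y$. Every copy passed by $z$ is passed by $y$, which is saturated. Thus $z$ is saturated.

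**Step 4: $(x,z)$ is a solution.** The two profiles have the same allowed options and satisfy (2). Also $x(a)\ne(a,\varnothing,-)$ and $z(a)\le y(a)<(a,\varnothing,+)$. So Lemma 6 applies.

**Step 5: covering.** Let $(x^*,y^*)$ be any solution, with matching $M^*$. If $M$ leaves $a$ unmatched, then $x^*(a)\ge x(a)=(a,\varnothing,+)$. So $M^*$ leaves $a$ unmatched too.

Suppose $b$ is not full in $M$. Then $b\notin B_W$, so the agents that $y$ holds at $b$ are exactly those of $M(b)$. Being saturated, $y$ passes no copy at $b$. If $M^*(a)=b$, then
$$(a,b,-)\le y^*(a)\le y(a)\le(a,b,-),$$
so $a\in M(b)$. Hence $M^*(b)\subseteq M(b)$, and $M$ covers $M^*$.

**Step 6: running time.** There are $O(n+m)$ copies, and seats are never constructed. The pointer $x(a)$ only moves up and $y(a)$ only moves down. Each copy therefore becomes passed by $x$ at most once, triggering one application of R1.

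R1 and R2 delete from the worst end of a job's list. They need one monotone pointer per job and a count of the copies held there by $x$.

For R3, the copies at $b$ beaten by fewer than $q(b)$ copies in $Y$ form a growing prefix of $b$'s list. Maintain this prefix and the number of its members in $Y$. Extend it while that number is below $q(b)$, and apply R3 once to each copy that enters.

R4 is tested when $x(a)$ or $y(a)$ changes, and is applied at most once per agent. The total time is $O(n+m)$. ∎

## 4. Finding pivots

### 4.1 One pivot serves all fully popular matchings

Suppose each $D(a)$ has one or two elements. Call $a$ *flexible* if it has two, written $f(a)\succ_a s(a)$. Call $D$ *separated* if no job equals both $f(a)$ and $s(a')$ for flexible agents $a,a'$.

**Lemma 7.** *If $D$ is separated, one can compute in linear time a pivot at which every witness of every matching with allowed options is centred.*

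*Proof.* Give each inflexible agent its only option.

For a job $b$, let $F_b$ be the set of flexible agents with $f(a)=b$. Let $k_b$ be $q(b)$ minus the number of agents with $D(a)=\{b\}$. We may assume $k_b\ge0$, since otherwise no matching uses only allowed options. Let $T_b$ consist of the $\min(k_b,|F_b|)$ agents of $F_b$ that $b$ likes best. Set $\pi(a)=f(a)$ on $T_b$, and $\pi(a)=s(a)$ on $F_b\setminus T_b$.

Let $M$ use allowed options and have witness $\ell$. There are two ways in which an agent can differ from the pivot.

* Suppose $a\in T_b$ has $M(a)=s(a)$. Of the $k_b$ seats at $b$ not taken by inflexible agents, at most $k_b-1$ are taken by $T_b$. By separation, one of them is free or taken by an agent of $F_b\setminus T_b$. The move of $a$ to that seat has weight 2, so $\ell(a)=-1$.
* Suppose $a\in F_b\setminus T_b$ has $M(a)=b$. Then $|T_b|=k_b$, so some agent of $T_b$ is not at $b$. Its move to $a$'s seat has weight 2, so $\ell(a)=1$. ∎

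Discard isolated agents. Let $f(a)$ now be $a$'s first choice. Call a job $b$ *heavy* if it is the first choice of at least $q(b)$ agents. Let $s(a)$ be $a$'s best option that is not a heavy job. It may equal $f(a)$ or $\varnothing$.

The next lemma is the characterization of Manlove and Sng [10], which extends [1]. We include a short proof.

**Lemma 8.** *$M$ is $A$-popular if and only if $M(a)\in\{f(a),s(a)\}$ for every $a$ and every heavy job is full.*

*Proof.* Suppose the conditions hold, and let $\chi$ be the indicator function of the heavy jobs. The vote of $a$ for a challenger $N$ is at most $\chi(N(a))-\chi(M(a))$. These bounds sum to at most 0, because the heavy jobs are full in $M$.

Conversely, let $M$ be $A$-popular, and suppose $a$ prefers $b$ to $M(a)$. Then $b$ is full. Moreover, each $a'\in M(b)$ has $f(a')=b$. Otherwise we could move $a$ to $b$ and $a'$ to $f(a')$, evict at most one agent, and win. Thus $b$ is heavy. It follows that $M(a)\succeq_a s(a)$ for all $a$.

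A heavy job either holds all agents who rank it first, or one of them prefers it to its own option. In both cases it is filled by agents who rank it first. So $M(a)\succ_a s(a)$ implies $M(a)=f(a)$. ∎

**Proof of Theorem 1.** Intersect each $D(a)$ with $\{f(a),s(a)\}$, and reject if some set becomes empty. Add the lower quota $q(b)$ for each heavy job. By Lemma 8, the feasible matchings are now exactly the originally feasible $A$-popular ones.

The new sets are separated, since a flexible agent's better option is heavy and its worse option is not. Apply Lemma 4, Lemma 7 and Theorem 5.

For weighted agents and $q\equiv1$, we use Mestre's theorem [11, Section 2]. In linear time it computes an option $f(a)$ for each agent, a worse option $s(a)$ when $f(a)\ne\varnothing$, and a set of pruned agent–option pairs. A matching is weighted $A$-popular exactly when:

* every agent receives an unpruned option in $\{f(a),s(a)\}$;
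* every job $b$ in the image of $f$ is matched to an agent $a$ with $f(a)=b$.

Restrict $D(a)$ to these unpruned options, and also remove $s(a)$ if it is a job in the image of $f$. Give all jobs in that image lower quota 1. The resulting sets are separated, so the same proof applies.

Finally, for $q\equiv1$, Lemma 8 with the sides exchanged expresses $B$-popularity through forbidden edges and vertices that must be matched. These are constraints of the permitted kind. ∎

### 4.2 Every popular matching has a stable pivot

A matching is *stable* if it has no move of weight 2. The following construction is in the spirit of the transformation of popular matchings into stable ones in [3].

**Lemma 9.** *Every popular matching $M$, with any integral witness $\ell$, is centred at some stable matching.*

*Proof.* Delete each edge $ab$ with $\ell(a)\ge0$ and $b\succ_aM(a)$. Let $\pi$ be the result of agent-proposing deferred acceptance on the remaining instance. Clearly $\ell(a)\ge0$ implies $\pi(a)\preceq_aM(a)$.

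We claim that no agent $a$ with $\ell(a)\le0$ is rejected by $b=M(a)$. Consider the first such rejection. Then $b$ holds an agent $a'\notin M(b)$ that it prefers to $a$. Since $\ell(a)\le0$, the move of $a'$ to $a$'s seat in $M$ cannot have weight 2. So $a'$ prefers $M(a')$ to $b$, the move has weight 0, and $\ell(a')\le\ell(a)\le0$. But then $a'$ was rejected by $M(a')$ earlier, a contradiction.

Thus $\ell(a)\le0$ implies $\pi(a)\succeq_aM(a)$, and $(M,\ell)$ is centred at $\pi$.

It remains to check that no deleted edge $ab$ blocks $\pi$. Since $\ell(a)\ge0$, no move of $a$ in $M$ has weight 2. Hence $M$ fills $b$ with agents that $b$ prefers to $a$, and they all have level at least $\ell(a)\ge0$. Each of them proposes first to $b$. So $\pi$ also fills $b$ with agents better than $a$. ∎

**Proof of Theorem 2.** Run Theorem 5 with each stable matching as the pivot, and return the largest result. Lemmas 4 and 9 give correctness. ∎

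## 5. Proof of Theorem 3

Take a 3-CNF formula with three distinct variables in each clause. We identify a job of capacity 1 with its seat.

### 5.1 The construction

A *switch* $S$ has agents $t_S,r_S$ and jobs $u_S,w_S$, with all four edges between them. Both agents rank $u_S$ first, and both jobs prefer $t_S$ to $r_S$. It is *straight* when matched as $\{t_Su_S,\ r_Sw_S\}$ and *crossed* when matched as $\{t_Sw_S,\ r_Su_S\}$. Such four-cycles also appear in [4].

A *pair* consists of an agent and a job that the agent ranks first.

**Clauses.** Each clause has three switches, numbered $i=1,2,3$, one for each literal occurrence. It also has an agent $r_0$ and two pairs $(g_0,u_0)$ and $(g_4,u_4)$. The lists, best first, are:

| Agent | List | Job | List |
|---|---|---|---|
| $t_i$ | $u_i,\ w_i$ | $u_i$ | $t_i,\ r_i,\ r_{i-1}$ |
| $r_i$ | $u_i,\ u_{i+1},\ w_i$ | $w_i$ | $t_i,\ r_i$ |
| $r_0$ | $u_0,\ u_1$ | $u_0$ | $g_0,\ r_0$ |
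| $g_0$ | $u_0$ | $u_4$ | $r_3,\ g_4$ |
| $g_4$ | $u_4$ | | |

**Variables.** Each variable has a switch $K$ and an extra job $o_K$. This job is adjacent only to $t_K$, who ranks it last.

**Positive occurrences.** If switch $S$ is a positive occurrence of $K$, add the edge $t_Su_K$. Agent $t_S$ ranks $u_K$ between $u_S$ and $w_S$. Job $u_K$ ranks $t_S$ above $t_K$.

**Negative occurrences.** If $S$ is a negative occurrence of $K$, add a *wire*. It consists of new pairs $(g^1,h^1),\dots,(g^k,h^k)$ and the edges
$$r_Sh^1,\quad g^1h^2,\quad\dots,\quad g^{k-1}h^k,\quad g^kw_K.$$
Each of these edges is last for its agent. Its job ranks it above the edges of the job's own pair or switch. Unspecified comparisons are strict and arbitrary.

The wires differ between the parts of the theorem.

* For (b), take $c=1$ and $k=2$. Change two lists so that $g^1$ ties $h^1$ with $h^2$, and $h^2$ prefers $g^2$ to $g^1$.
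* For (c), take $c=1$ and $k=2$. Change one list so that $h^2$ ties $g^1$ with $g^2$.
* For (d), take $k=\lceil1/(c-1)\rceil$.

Call a matching *regular* if each switch is straight or crossed, each pair is matched together, and there are no other edges. In a regular matching, the $k+1$ moves along a wire have nonpositive weights. Their total is

$$1-c-\delta,\qquad\text{where }1\le\delta<2.\tag{3}$$

Indeed, $\delta=1$ in (b) and (c), and $\delta=k(c-1)$ in (d). In (d), either $2\le c<3$ and $\delta=c-1$, or $c<2$ and $1\le\delta<c$.

### 5.2 Regular matchings encode satisfying assignments

**Lemma 10.** *A set of variable switches is the set of crossed variable switches of some regular $c$-popular matching if and only if making exactly those variables true satisfies the formula.*

*Proof.* The two moves inside a switch have nonnegative slack exactly when the levels are as follows.

* Straight: $\ell(r)=\ell(w)=\eta$ and $\ell(t)=\ell(u)=\eta+c-1$, for some $\eta\in[-1,1]$.
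* Crossed: $\ell(t)=\ell(w)=-1$ and $\ell(r)=\ell(u)=c$.

Suppose a regular matching has a witness. If all three switches of a clause were straight, the moves $r_{i-1}\to u_i$, of weight $c-1$, would give $0\le\eta_1\le\eta_2\le\eta_3$. But $r_3\to u_4$ would have weight $c+1$ and force $\eta_3=-1$. So every clause has a crossed switch $S$. Let $K$ be its variable switch.

If $S$ is positive, the move $t_S\to u_K$ has weight $c+1$, so $\ell(u_K)=c$. The move $t_K\to o_K$ gives $\ell(t_K)\le c-1$. Hence $K$ is crossed.

If $S$ is negative, (3) gives $\ell(w_K)\ge1-\delta>-1$. Hence $K$ is straight. In both cases the literal is true.

Conversely, take a satisfying assignment. Cross the switches of the true variables, and make the other variable switches straight with $\eta=0$. In each clause, cross exactly one switch, belonging to a true literal. Give the earlier switches $\eta=0$ and the later switches $\eta=-1$, and set $\ell(g_0)=\ell(g_4)=c$. We call these the *standard levels* of the clause.

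We check the moves that are not inside a switch.

* A move $r_{i-1}\to u_i$ with $1\le i\le3$ has slack 1 if it enters the crossed switch. If it leaves the crossed switch, it has weight $-c-1$ and hence nonnegative slack. Otherwise it has slack 0.
* The moves $r_0\to u_0$, $r_3\to u_4$ and $t_K\to o_K$ have nonnegative slack by direct substitution.
* Consider $t_S\to u_K$. If $S$ is crossed, so is $K$, and the slack is 0. Otherwise the weight is $1-c\le0$, and $\ell(t_S)\le c-1\le\ell(u_K)$.
* Along each wire, give each $g^j$ in turn the least level in $[-1,c]$ that makes the incoming slack nonnegative. The last move then has nonnegative slack provided that
$$\ell(w_K)\ge\max\{-1,\ \ell(r_S)+1-c-\delta\}.$$
If $S$ is straight, the right side is $-1$. If $S$ is crossed, it is $1-\delta\le0=\ell(w_K)$.

So these levels form a witness. ∎

### 5.3 Parts (a), (b) and (c)

The first-choice jobs are the $u$'s and the $h$'s. Also $s(t_S)=s(r_S)=w_S$ for every switch, and $s(r_0)=\varnothing$. By Lemma 8, the $A$-popular matchings are the regular ones, except that $r_0$ may replace $g_0$ at $u_0$. After such a replacement, giving $u_0$ back to $g_0$ wins the full election. So the fully popular matchings are exactly the regular popular matchings.

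In (b), we use instead the characterization with ties from [1]. Let $G_1$ be the graph of first-choice edges. A matching is $A$-popular exactly when:

* its edges in $G_1$ form a maximum matching of $G_1$;
* each agent receives a first choice, or a best option among $\varnothing$ and the jobs missed by some maximum matching of $G_1$.

Here the missed jobs are the $w$'s and the $o$'s, and every maximum matching of $G_1$ contains the wire pairs. So the same conclusion holds. Lemma 10 now proves (b) and (c).

For (a), use $c=1$ and a formula with only positive literals. Minimizing the number of true variables is the NP-hard problem 3-Hitting Set.

In every variable gadget, delete $o_K$ and the edge $r_Kw_K$, so that $s(r_K)=\varnothing$. A straight variable switch now consists of the single edge $t_Ku_K$. Its moves $r_K\to u_K$ and $t_K\to w_K$ have nonnegative slack exactly when $\ell(u_K)=0$. Hence $\ell(u_K)=1$ still forces $K$ to be crossed, and the rest of the proof of Lemma 10 is unchanged. The size of a fully popular matching is now a constant plus the number of true variables. This proves (a).

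### 5.4 Part (d)

Regular matchings are $A$-popular. By Lemma 10, it therefore suffices to show that every $c$-popular matching $M$ is regular. Let $\ell$ be a witness of $M$.

First, $M$ contains no edge $r_3u_4$. Suppose it does. Then $g_4$ is unmatched, and its move gives $\ell(r_3)\ge c-1$. The move $r_3\to u_3$ therefore cannot have weight $c+1$. So $u_3$ holds $t_3$, and $\ell(t_3)\ge2(c-1)$. Now $w_3$ is free, so $t_3\to w_3$ gives $\ell(t_3)\le c-1$. This contradicts $c>1$.

Delete all edges $r_3u_4$, and let $M_0$ be the regular matching with every switch straight. Put $\varepsilon=(c-1)/6$. Give $M_0$ the following levels: $\eta_i=i\varepsilon$ on clause switches, $\eta_K=-\varepsilon$ on variable switches, $c$ on $g_0$ and $g_4$, and 0 on wire agents. The slacks are:

| Move | Slack |
|---|---|
| inside a switch | $0$ |
| $r_0\to u_0$ | $1$ |
| $r_{i-1}\to u_i$ and $t_K\to o_K$ | $\varepsilon$ |
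| $t_S\to u_K$ and wire moves | at least $c-1-4\varepsilon>0$ |

Since $M$ is $c$-popular, it has nonnegative margin as a challenger to $M_0$. By (1), it uses only moves of slack 0. So $M$ consists of switch edges and pair edges. A $c$-popular matching is maximal, so $M$ is regular. This proves (d).

### 5.5 Part (e)

Take $c=1$, keep only the clause gadgets, and give each $w_S$ capacity 2. For each negative occurrence $S'$ and positive occurrence $S$ of the same variable, add a *conflict edge* $r_{S'}u_S$. Agent $r_{S'}$ ranks $u_S$ below $w_{S'}$. Job $u_S$ ranks $r_{S'}$ between $t_S$ and $r_S$.

As in Section 5.3, regular matchings are $A$-popular, and a matching that is both $A$-popular and BK-popular is regular.

Consider such a matching. Suppose a clause has three straight switches. Move $r_{i-1}$ to $u_i$ for $1\le i\le4$, move each $t_i$ to the seat vacated by $r_i$, and leave $g_4$ unmatched. This challenger has margin 1.

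Suppose instead that both switches of a conflict edge $r_{S'}u_S$ are crossed. Move $t_{S'}$ to $u_{S'}$, move $r_{S'}$ to $u_S$, and move $r_S$ to the free seat of $w_S$. This challenger also has margin 1, and its only emptied seat belongs to $w_{S'}\ne w_S$.

Both challengers are admitted by the BK rule. So the crossed switches select mutually consistent literals, with at least one in every clause. The formula is satisfiable.

Conversely, given a satisfying assignment, cross the switch of one true literal in each clause and use the standard levels. A conflict move into a straight switch has weight $-2$, and hence nonnegative slack. A conflict move into a crossed switch comes from a straight switch and has slack at least 1. In a straight switch, the move of $t_S$ to the free seat of $w_S$ has slack $-\eta\ge0$.

The only moves with negative slack therefore take $r_S$ to the free seat of $w_S$, for a crossed switch $S$. They have slack $-1$.

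Suppose a BK challenger uses such a move. It may not empty the seat of $t_S$, and $w_S$ has no third neighbour, so $t_S$ stays. Then one of two things happens at $u_S$:

* It is emptied, which contributes 2 to (1).
* It is entered from outside the switch, by a move of slack at least 1.

These compensating terms are distinct for distinct switches. By (1), the margin is at most 0. So the matching is BK-popular, which proves (e). ∎
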